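\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amsfonts,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\RDE}{\widehat{\ell}_{\mathrm{RDE}}}
\newcommand{\SWE}{\widehat{\ell}_{\mathrm{SWE}}}

\title{Restarted data subsampling and the optimal variance-cost trade-off for recursive likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Data subsampling is hard to apply to a recursively defined likelihood, because a late contribution depends on all earlier observations. With $T$ observations, the stabilised weighted estimator of \citet{qbwg2026} has variance $\Ord(T^{-1})$, but its expected cost is linear in $T$. We construct unbiased estimators that restart the recursion, at a random lag, from a stored approximation of its state. For a family of variance bounds that includes theirs, we determine the smallest expected cost of any unbiased estimator, including adaptive and nonlinear ones. The answer is exact for every $T$ under a log-concavity condition, and is within a factor $4/3$ otherwise. We also find the minimax variance rate for every speed at which the recursion forgets its starting value. For GARCH and threshold GARCH models of any order, and without assuming bounded data, we obtain variance $\Ord(T^{-1})$ at bounded expected cost, together with an unbiased gradient estimator and a non-negative unbiased likelihood estimator.
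\\
\textbf{Keywords}: Unbiased estimation; random truncation; lower bounds; conditional volatility.
\end{abstract}

\section{Introduction}

In many time series models, the density of an observation depends on a state that is updated deterministically from one time point to the next. Examples include the generalised autoregressive conditional heteroskedasticity (GARCH) model \citep{bollerslev1986} and its threshold extension \citep{glosten1993}. One likelihood evaluation takes a pass through all $T$ observations, and posterior computation needs many evaluations.

For independent data, subsampling with Taylor control variates avoids these passes. Within distance $\Ord(T^{-1/2})$ of the expansion point, the difference estimator of \citet{bardenet2017} and \citet{quiroz2019} has variance $\Ord(T^{-1}/m)$ at the cost of $m$ observations. \citet{cornish2019} and \citet{prado2024} give exact Markov chain Monte Carlo (MCMC) algorithms in this setting. For dependent data, \citet{ma2017} and \citet{aicher2025} use buffered subsequences, which introduce a bias, and \citet{salomone2020} replace the likelihood by its Whittle approximation.

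The closest work is \citet{qbwg2026}, who retain unbiasedness by running the recursion from its beginning and favouring early observations. If every sampling probability is at least $c/T$, their estimator has variance $\Ord(T^{-1}/m)$ (their Lemmas 5 and 6). For fixed $c$ and $m$, their bound on its expected cost is $(1-(1-c)^m)T+\Ord(1)$ (their Lemma 7). They identify as a limitation that bounded cost requires giving up the variance safeguard. They verify their smoothness assumption for Gaussian GARCH($1,1$) with bounded data, and their MCMC algorithm targets a perturbed posterior.

We build on the random truncation of telescoping sums, due to \citet{mcleish2011} and \citet{rhee2015}. \citet{glynn2014} apply it to contracting Markov chains, and \citet{tallec2017} to recurrent networks. \citet{rhee2015}, \citet{kahale2019} and \citet{beatson2019} optimise the truncation distribution within given families of estimators. Our lower bounds concern all unbiased estimators. They use a Cauchy--Schwarz argument related to the survey sampling bound of \citet{godambe1965} and to the decision tree inequality of \citet{odonnell2007}.

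This paper makes three contributions. First, we determine the least expected cost of achieving a prescribed variance bound (Theorem \ref{thm:main}). The exact optimum is attained by a design in which overlapping windows share their work, which to our knowledge is new. A special case gives the cheapest estimator that obeys the variance bound behind the safeguard of \citet{qbwg2026}. Second, we find the minimax variance for every speed of forgetting (Theorem \ref{thm:rates}). If restart errors decay like $k^{-a}$ in the lag $k$, variance $\Ord(T^{-1})$ is attainable at bounded cost if and only if $a>1/2$. Third, for the GARCH family we reduce the expected cost from order $T$ to order one at the same variance order, remove the boundedness assumption, and obtain an estimator suitable for exact MCMC (Theorem \ref{thm:garch} and Corollary \ref{cor:garch}).

Section \ref{sec:method} develops the estimators and their optimality theory, Section \ref{sec:garch} treats the GARCH family, and Section \ref{sec:conclusion} discusses open questions. The proofs are in Sections \ref{supp:proofs} and \ref{supp:garch} of the supplementary material, which follows the references.

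\section{Methodology}\label{sec:method}

\subsection{Recursive likelihoods and restarts}

Fix the data and a parameter value $\bphi$. Starting from a known state $x_0$, let
\begin{equation}\label{eq:recursion}
x_t=g_t(x_{t-1}),\qquad \ell_t=f_t(x_{t-1}),\qquad \ell=\sum_{t=1}^T\ell_t,
\end{equation}
where $\ell$ is the log-likelihood and the state space is arbitrary. We call the pair of maps $(f_t,g_t)$ \emph{step} $t$.

A preliminary pass at a central value $\bphi^\star$ supplies a control variate $q_t$ for each $\ell_t$, with residual $e_t=\ell_t-q_t$. We use the same pass to supply an approximation $\widehat{x}_t$ of each state, called an \emph{anchor}, and set $\widehat{x}_0=x_0$. Second-order Taylor polynomials are a natural choice for both, but the theory allows any choice. Restarting the recursion $k$ steps before time $t$ gives
\begin{equation}\label{eq:restart}
\ell_{t,k}=f_t\circ g_{t-1}\circ\dots\circ g_{t-k+1}(\widehat{x}_{t-k}),\qquad 1\le k\le t,
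\end{equation}
which uses only the window of steps $t-k+1,\dots,t$. Set $\ell_{t,0}=q_t$ and $\ell_{t,k}=\ell_t$ for $k>t$, and define
$$
r_{t,k}=\ell_t-\ell_{t,k},\qquad d_{t,k}=\ell_{t,k}-\ell_{t,k-1}.
$$
Thus $r_{t,0}=e_t$, and $r_{t,k}=0$ for $k\ge t$.

Suppose, for example, that each $g_t$ is a contraction with constant $\beta\in(0,1)$, that each $f_t$ is $L$-Lipschitz, and that $\ell_t$ and $x_t$ have uniformly bounded third derivatives in $\bphi$. For $k\ge1$ we have $|r_{t,k}|\le L\beta^{k-1}\|x_{t-k}-\widehat{x}_{t-k}\|$. With second-order Taylor polynomials, it follows that
\begin{equation}\label{eq:contractive}
|r_{t,k}|\le\delta\beta^k\ \ (k\ge0),\qquad \delta=\Ord(T^{-3/2}),\qquad\text{when }\|\bphi-\bphi^\star\|=\Ord(T^{-1/2}).
\end{equation}

\subsection{Preliminaries and notation for computational cost}

An \emph{estimator} is any randomised procedure that knows the control variates and anchors, visits steps one at a time, and returns a number. A visit to step $t$ reveals the maps $f_t$ and $g_t$. The procedure may use what it has seen to choose the next step or to stop. Its \emph{cost} is the number of distinct steps visited. For the estimator of \citet{qbwg2026}, this is their cost measure, the largest sampled index. The symbols $\E$ and $\V$ refer to the randomness of the estimator, conditional on the data and $\bphi$.

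\subsection{Restarted difference estimator}

Choose intensities $\lambda_{t,1}\ge\dots\ge\lambda_{t,t}>0$ for each $t$, and put $\lambda_{t,t+1}=0$. Draw a Poisson number of independent pairs $(u_i,K_i)$, with mean $\sum_t\lambda_{t,1}$, where $\Pr(u_i=t)\propto\lambda_{t,1}$ and $\Pr(K_i\ge k\mid u_i=t)=\lambda_{t,k}/\lambda_{t,1}$. The restarted difference estimator (RDE) is
\begin{equation}\label{eq:RDE}
\RDE=\sum_{t=1}^Tq_t+\sum_iZ(u_i,K_i),\qquad Z(t,K)=\sum_{k=1}^K\frac{d_{t,k}}{\lambda_{t,k}}.
\end{equation}
Each $Z$ is a coupled sum in the sense of \citet{rhee2015}. The same draws give an estimator of the likelihood, of the Poisson type used by \citet{wagner1987} and \citet{fearnhead2008},
\begin{equation}\label{eq:product}
\widehat{p}=\exp\Big(\sum_{t=1}^Tq_t\Big)\prod_i\big(1+Z(u_i,K_i)\big).
\end{equation}

\begin{lemma}\label{lem:RDE}
For the estimators in \eqref{eq:RDE} and \eqref{eq:product}, the following hold.
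\begin{enumerate}
\item[(i)] $\E(\RDE)=\ell$ and $\V(\RDE)=\sum_{t=1}^T\sum_{k=1}^t(r_{t,k-1}^2-r_{t,k}^2)/\lambda_{t,k}$.
\item[(ii)] Step $s$ is visited with probability $1-\exp(-\sum_{t\ge s}\lambda_{t,t-s+1})$. The total length of the windows has mean $\E(\sum_iK_i)=\sum_{t=1}^T\sum_{k=1}^t\lambda_{t,k}$.
\item[(iii)] $\E(\widehat{p})=\exp(\ell)$ and $\V(\widehat{p})/\exp(2\ell)=\exp(\V(\RDE))-1$.
\end{enumerate}
\end{lemma}

\subsection{Shared-window estimator}

The RDE makes no use of the earlier contributions inside a sampled window, although their steps have been paid for. Our second estimator uses them without losing unbiasedness.

Choose $1\ge Q_{t,1}\ge\dots\ge Q_{t,t}>0$. For each $t$, independently draw $K_t\in\{0,\dots,t\}$ with $\Pr(K_t\ge k)=Q_{t,k}$, and visit the window of length $K_t$ that ends at $t$. Let
$$
A_t=\max\Big\{0,\ \max_{u>t}\,(K_u-u+t)\Big\},\qquad A_T=0,
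$$
be the number of steps, counting back from $t$, that are covered by windows ending after $t$. The shared-window estimator (SWE) is
\begin{equation}\label{eq:SWE}
\SWE=\sum_{t=1}^T\Big(\ell_{t,A_t}+\sum_{k=A_t+1}^{K_t}\frac{d_{t,k}}{Q_{t,k}}\Big),
\end{equation}
where empty sums are zero. It depends only on visited steps, and an unvisited index contributes $q_t$.

\begin{lemma}\label{lem:SWE}
The estimator in \eqref{eq:SWE} is unbiased, and
$$
\V(\SWE)=\sum_{t=1}^T\sum_{k=1}^t(r_{t,k-1}^2-r_{t,k}^2)\Big(\frac{1}{Q_{t,k}}-1\Big)\Pr(A_t<k).
$$
\end{lemma}

\subsection{The optimal variance-cost trade-off}

Let $\bM=(M_0,\dots,M_{T-1})$ with $0<M_0\le\dots\le M_{T-1}$, and put $M_{-1}=0$. We call an estimator $\widehat{\ell}$ \emph{$\bM$-stable} if, for every recursion and every choice of control variates and anchors, it is unbiased and
\begin{equation}\label{eq:stable}
\V(\widehat{\ell})\le\sum_{k=0}^{T-1}(M_k-M_{k-1})\sum_{t=1}^Tr_{t,k}^2.
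\end{equation}
For a constant sequence, \eqref{eq:stable} reads $\V(\widehat{\ell})\le M\sum_te_t^2$. This is the bound that the safeguard of \citet{qbwg2026} provides, with $M=T/(cm)$. An increasing sequence allows extra variance when restarts are inaccurate, which matters little if the recursion forgets quickly.

Let $B^\star(\bM)$ be the infimum, over $\bM$-stable estimators, of the worst-case expected cost. Our main result expresses it through
$$
n_s=\sum_{j=0}^{T-s}\frac{1}{M_j},\qquad s=1,\dots,T.
$$

\begin{theorem}\label{thm:main}
The following hold for every $T$.
\begin{enumerate}
\item[(i)] For every $\bM$,
$$
\sum_{s=1}^T\frac{n_s}{1+n_s}\le B^\star(\bM)\le\sum_{s=1}^T\big(1-e^{-n_s}\big)\le\min\Big\{\frac43,\,1+n_1\Big\}\sum_{s=1}^T\frac{n_s}{1+n_s}.
$$
The RDE with $\lambda_{t,k}=1/M_{k-1}$ is $\bM$-stable and has expected cost $\sum_s(1-e^{-n_s})$.
\item[(ii)] If $\bM$ is log-concave, that is, $M_j^2\ge M_{j-1}M_{j+1}$ for $1\le j\le T-2$, then
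\begin{equation}\label{eq:exact}
B^\star(\bM)=\sum_{s=1}^T\frac{n_s}{1+n_s}.
\end{equation}
The optimum is attained by the SWE with
\begin{equation}\label{eq:Q}
Q_{t,k}=\Big(1+M_{k-1}+\sum_{i=1}^{T-t}\frac{M_{k-1}}{M_{k-1+i}}\Big)^{-1}.
\end{equation}
\item[(iii)] Without log-concavity, \eqref{eq:exact} can fail. It fails for $T=3$ and $\bM=(1,1,100)$.
\end{enumerate}
\end{theorem}

Constant, geometric and polynomial sequences $M_j\propto(j+1)^a$, $a\ge0$, are all log-concave. In the constant case, the optimal estimator needs no anchors and reads an initial segment of the data.

\begin{corollary}\label{cor:prefix}
Let $M>0$, and draw $N\in\{0,\dots,T\}$ with $\Pr(N\ge s)=(T-s+1)/(T-s+1+M)$ for $s\ge1$. The estimator
\begin{equation}\label{eq:prefix}
\sum_{t=1}^Tq_t+\sum_{t<N}e_t+(1+M+T-N)e_N,\qquad e_0=0,
\end{equation}
is unbiased, has variance exactly $M\sum_te_t^2$, and has expected cost $\sum_{n=1}^Tn/(n+M)$. No unbiased estimator whose variance is always at most $M\sum_te_t^2$ has a smaller worst-case expected cost.
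\end{corollary}

For $M=T/(cm)$, this cost is $T\{1-\log(1+cm)/(cm)\}+\Ord(1)$. Hence the linear cost in \citet{qbwg2026} cannot be avoided by any method that bounds the variance through $\sum_te_t^2$ alone. The situation changes once restarts are informative.

\begin{corollary}\label{cor:geometric}
Let $0<\beta<1$ and suppose that $T^{-1}\sum_tr_{t,k}^2\le\delta^2\beta^{2k}$ for all $k\ge0$. For any budget $B\in(0,T)$, the SWE with $M_j=\beta^{-j}(T-B)/\{B(1-\beta)\}$ has expected cost at most $B$, and
\begin{equation}\label{eq:geometric}
\V(\SWE)\le\frac{1+\beta}{1-\beta}\,\delta^2T^2\Big(\frac1B-\frac1T\Big).
\end{equation}
The constant is sharp in the following sense. There is a random scalar linear recursion that satisfies the hypothesis on average, and on which every unbiased estimator of average cost at most $B$ has average variance at least $1-2\beta/\{(1-\beta)(T-B)\}$ times the right side of \eqref{eq:geometric}.
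\end{corollary}

Under \eqref{eq:contractive}, the variance is therefore $\Ord(T^{-1}/B)$ at cost $B$, which is the rate for independent data. The only effect of the recursion on the bound is the factor $(1+\beta)/(1-\beta)$.

\subsection{Minimax rates under general forgetting}

We next fix a deterministic bound on the residuals and ask for the smallest possible variance. Let $\delta>0$ and $1=\rho_0\ge\rho_1\ge\dots\ge\rho_{T-1}>0$. Let $\mathcal{C}$ be the class of recursions, with their control variates and anchors, for which $|r_{t,k}|\le\delta\rho_k$ for all $t$ and $k<T$. Let $V^\star(B)$ be the infimum of $\sup_{\mathcal{C}}\V(\widehat{\ell})$ over estimators that are unbiased, and have expected cost at most $B$, on $\mathcal{C}$. Define the effective memory
\begin{equation}\label{eq:tau}
\tau=\Big(\sum_{i=0}^{\lfloor\log_2T\rfloor}2^{i/2}\rho_{2^i-1}\Big)^2.
\end{equation}

\begin{theorem}\label{thm:rates}
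For $0<B\le T/48$,
$$
\frac{1}{576}\,\frac{\tau\delta^2T^2}{B}\le V^\star(B)\le\frac{\tau\delta^2T^2}{B}.
$$
The upper bound holds for all $B>0$ and requires only $T^{-1}\sum_tr_{t,k}^2\le\delta^2\rho_k^2$. It is achieved by an RDE that evaluates at most $3B$ steps on average, counting repetitions.
\end{theorem}

For $\delta\asymp T^{-3/2}$ and $\rho_k=(k+1)^{-a}$, Theorem \ref{thm:rates} gives
$$
B\,V^\star(B)\asymp\begin{cases}T^{-2a},&0\le a<1/2,\\ T^{-1}(\log T)^2,&a=1/2,\\ T^{-1},&a>1/2.\end{cases}
$$
The trade-off of \citet{qbwg2026} is the endpoint $a=0$, and any positive exponent improves its order.

\begin{remark}
The lower bound holds under the third-derivative assumption in Lemma 2 of \citet{qbwg2026}. Take $\delta=T^{-3/2}$ and $\|\bphi-\bphi^\star\|=T^{-1/2}$. In the recursions used in the proof, multiply each $f_t$ by a smooth bump function of the parameter that equals one at $\bphi$ and is supported within distance $T^{-1/2}/2$ of it. Set $g_t=0$ off this support. The third derivatives of $\ell_t$ are then uniformly bounded, and all Taylor expansions at $\bphi^\star$ vanish.
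\end{remark}

\begin{remark}
The lower bounds concern procedures that learn about the model through its steps, given the control variates and anchors. In a particular smooth model, one may also reduce $\delta$. For example, cubic control variates give $\delta=\Ord(T^{-2})$ under a fourth-derivative bound, and then \eqref{eq:prefix} with $M=T^2$ has bounded cost and variance $\Ord(T^{-1})$. This requires cubically many coefficients in the parameter dimension, and more smoothness than threshold models have. Restarts need neither. When $\tau$ is bounded, they gain a further factor of order $T$ at any value of $\delta$.
\end{remark}

\section{Application: GARCH and threshold GARCH models}\label{sec:garch}

\subsection{Background and model}

Let $y_t=\mu+\sigma_t\varepsilon_t$, where
\begin{equation}\label{eq:garch}
\sigma_t^2=\omega+\sum_{i=1}^p\big(\alpha_i+\gamma_i\ind(y_{t-i}<\mu)\big)(y_{t-i}-\mu)^2+\sum_{j=1}^q\beta_j\sigma_{t-j}^2.
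\end{equation}
The $\gamma_i$ are absent in the GARCH($p,q$) model. The likelihood takes $\varepsilon_t$ to be standard normal, or standardised Student-$t$ with $\nu>2$ degrees of freedom. The presample observations are given, and the presample variances are fixed and positive. As in \citet{qbwg2026}, $\bphi$ consists of $\mu$ and the logarithms of $\omega,\alpha_i,\gamma_i,\beta_j$ and $\nu-2$. The state is $x_t=(\sigma_t^2,\dots,\sigma_{t-q+1}^2)$.

Two features prevent a direct use of \eqref{eq:contractive}. The data are unbounded, so third derivatives need not be bounded uniformly in $t$. Also, the threshold term is not twice differentiable in $\mu$ at the observed values. We handle both by making the intensities depend on the data.

\subsection{Specifications and settings}

Let $\Phi$ be a compact set of values of $\bphi$ on which $\sum_j\beta_j<1$. We do not require $\sum_i\alpha_i+\sum_j\beta_j<1$. Fix $\kappa\in(0,1)$ such that $\sum_j\beta_j\kappa^{-2j}\le1$ on $\Phi$, and put $\vartheta=\kappa^{1/4}$. We work on a ball $\mathcal{B}=\{\bphi:\|\bphi-\bphi^\star\|\le\Delta\}\subseteq\Phi$.

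Let $\widetilde{\sigma}_t^2$ and $\widetilde{\ell}_t$ be the variance and log-density obtained when every indicator in \eqref{eq:garch} is frozen at $\ind(y_{t-i}<\mu^\star)$. These are smooth in $\bphi$. The control variate $q_t$ is the second-order Taylor polynomial of $\widetilde{\ell}_t$ at $\bphi^\star$. The anchors are formed from
$$
\widehat{\sigma}_t^2=\exp\big(\text{second-order Taylor polynomial of }\log\widetilde{\sigma}_t^2\text{ at }\bphi^\star\big),
$$
with the presample variances kept exact. Define
\begin{gather*}
\zeta_t=\frac{(y_t-\mu^\star)^2}{\sigma_t^2(\bphi^\star)},\qquad
\Lambda_t=1+\log\Big(1+\sum_{s=1-p}^{t-1}\kappa^{t-s}y_s^2\Big),\\
J_t=\sum_{s=1-p}^{t-1}\kappa^{t-s}\ind(|y_s-\mu^\star|\le\Delta),
\end{gather*}
with $J_t=0$ for the GARCH model. Here $\Lambda_t$ measures how long recent large observations are remembered, and $J_t$ counts recent observations near the threshold. For a budget $B>0$, we use the RDE with
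\begin{equation}\label{eq:weights}
\lambda_{t,k}=\frac{B\,w_{t,k}}{\sum_{u=1}^T\sum_{j=1}^uw_{u,j}},\qquad
w_{t,k}=(1+\zeta_t)\big(\Delta^3\Lambda_t^4\vartheta^{k/\Lambda_t}+\Delta^2J_t\vartheta^k\big).
\end{equation}
These intensities are the same for all $\bphi\in\mathcal{B}$.

\subsection{Results}

The first result makes no assumption on how the data were generated. Put
$$
W=\sum_{t=1}^T(1+\zeta_t)\big(\Delta^3\Lambda_t^5+\Delta^2J_t\big).
$$

\begin{theorem}\label{thm:garch}
There is a constant $C$, depending only on $\Phi,\kappa,p,q$ and the presample variances, such that the following hold for every data set with $\Delta\max_t\Lambda_t\le1$, every $B>0$ and every $\bphi\in\mathcal{B}$.
\begin{enumerate}
\item[(i)] $\RDE$ is unbiased and $\V(\RDE)\le CW^2/B$.
\item[(ii)] $\nabla\RDE$ is unbiased for $\nabla\ell$, and its covariance matrix has trace at most $CW^2/(\Delta^2B)$.
\item[(iii)] If $B\ge CW$, then $\widehat{p}$ is a non-negative unbiased estimator of the likelihood, with relative variance at most $\exp(CW^2/B)-1$.
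\item[(iv)] After $\Ord(T)$ preprocessing, all three estimators can be computed in $\Ord(1+B)$ expected arithmetic operations.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:garch}
Let $\Delta=C_0T^{-1/2}$ for a constant $C_0>0$.
\begin{enumerate}
\item[(i)] For a GARCH($p,q$) model with uniformly bounded data, $W=\Ord(T^{-1/2})$.
\item[(ii)] Suppose that the data follow \eqref{eq:garch} at an interior point $\bphi_0$ of $\Phi$, from any positive presample variances. Let the innovations be independent of the presample and i.i.d., with any law of unit variance, which in the threshold case has a bounded density. If $\sup_t\EE|y_t|^a<\infty$ for some $a>0$ and $\bphi^\star-\bphi_0=\Ord_P(T^{-1/2})$, then $W=\Ord_P(T^{-1/2})$. Here $\EE$ and $\Ord_P$ refer to the law of the data.
\end{enumerate}
In both cases, $\Delta\max_t\Lambda_t\to0$. Hence, uniformly on $\mathcal{B}$, the log-likelihood estimator has variance of order at most $1/(BT)$, and the gradient estimator has variance of order at most $1/B$. In case (ii) these statements hold in probability.
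\end{corollary}

The moment condition in (ii) is satisfied by every strictly stationary GARCH($p,q$) process with such innovations \citep[Lemma 2.3]{berkes2003}. This includes integrated GARCH processes, whose variance is infinite.

\begin{remark}
Use $\widehat{p}$ on $\mathcal{B}$, with $B\ge CW$, and the full-data likelihood elsewhere. The result is non-negative and unbiased at every parameter value, so pseudo-marginal MCMC has the exact posterior as its invariant marginal \citep{andrieu2009}. Under Corollary \ref{cor:garch}, the requirement on $B$ is only of order $T^{-1/2}$. The cost bound applies to proposals in $\mathcal{B}$.
\end{remark}

\section{Conclusion and future research}\label{sec:conclusion}

The price of unbiased subsampling for a recursive likelihood is set by how quickly the recursion forgets. Without forgetting, the linear cost in \citet{qbwg2026} is necessary for their variance bound, and \eqref{eq:prefix} is the cheapest estimator that achieves it. With sufficiently fast forgetting, and in particular for the GARCH family, restarts recover the variance order of independent data at a cost that does not grow with $T$.

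Some questions remain. When $\bM$ is not log-concave, we know $B^\star(\bM)$ only to within the factor in Theorem \ref{thm:main}(i), and part (iii) shows that a different formula is needed. The constants in Theorems \ref{thm:rates} and \ref{thm:garch} are not optimised. We have not analysed how often an MCMC algorithm leaves $\mathcal{B}$, and we have not studied practical performance numerically.

\clearpage
\setcounter{section}{0}
\setcounter{lemma}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Proofs}\label{supp:proofs}

We use the following identity twice. Since $d_{t,k}=r_{t,k-1}-r_{t,k}$ and $\sum_{j=k+1}^td_{t,j}=r_{t,k}$, any $0\le a\le t$ and any numbers $c_k$ satisfy
\begin{equation}\label{eq:identity}
\sum_{j,k=a+1}^td_{t,j}d_{t,k}\,c_{\min(j,k)}=\sum_{k=a+1}^t(d_{t,k}^2+2d_{t,k}r_{t,k})c_k=\sum_{k=a+1}^t(r_{t,k-1}^2-r_{t,k}^2)c_k.
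\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:RDE}]
The numbers of draws of the different pairs $(t,K)$ are independent Poisson variables with means $\pi_{t,K}=\lambda_{t,K}-\lambda_{t,K+1}$. Thus $\sum_iZ(u_i,K_i)$ has mean and variance
\begin{align*}
\sum_{t,K}\pi_{t,K}Z(t,K)&=\sum_{t,k}d_{t,k}=\sum_te_t,\\
\sum_{t,K}\pi_{t,K}Z(t,K)^2&=\sum_t\sum_{j,k}\frac{d_{t,j}d_{t,k}\lambda_{t,\max(j,k)}}{\lambda_{t,j}\lambda_{t,k}}=\sum_t\sum_{j,k}\frac{d_{t,j}d_{t,k}}{\lambda_{t,\min(j,k)}}.
\end{align*}
Part (i) follows from \eqref{eq:identity}. For part (ii), the number of windows containing $s$ is Poisson with mean $\sum_{t\ge s}\lambda_{t,t-s+1}$, and summing these means gives the expected total length. For part (iii), a Poisson variable $N$ with mean $\pi$ satisfies $\E((1+z)^N)=e^{\pi z}$. Apply this with $z=Z$ for the first moment and with $z=2Z+Z^2$ for the second.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:SWE}]
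Let $Y_t$ be the $t$th summand in \eqref{eq:SWE}, and let $\mathcal{G}_t$ be generated by $K_{t+1},\dots,K_T$. Then $A_t$ is $\mathcal{G}_t$-measurable and $K_t$ is independent of $\mathcal{G}_t$, so
$$
\E(Y_t\mid\mathcal{G}_t)=\ell_{t,A_t}+\sum_{k=A_t+1}^td_{t,k}=\ell_t.
$$
For $u>t$, $Y_u$ is $\mathcal{G}_t$-measurable, so the $Y_t$ are uncorrelated. The conditional covariance of $\ind(K_t\ge j)/Q_{t,j}$ and $\ind(K_t\ge k)/Q_{t,k}$ is $1/Q_{t,\min(j,k)}-1$. By \eqref{eq:identity},
$$
\V(Y_t\mid\mathcal{G}_t)=\sum_{k=A_t+1}^t(r_{t,k-1}^2-r_{t,k}^2)\Big(\frac1{Q_{t,k}}-1\Big).
$$
Take expectations and sum over $t$.
\end{proof}

All our lower bounds come from the next lemma. In it, the steps are random, while the control variates and anchors are fixed. We write $\EE$ for the expectation over both the steps and the independent randomness of the estimator.

\begin{lemma}\label{lem:information}
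Let $\Gamma$ be a centred, square-integrable random variable, defined jointly with the steps, such that
\begin{equation}\label{eq:information}
\operatorname{Var}(\Gamma\mid\text{steps in }A)\ge\EE(\Gamma^2)-|A|\qquad\text{for all }A\subseteq\{1,\dots,T\}.
\end{equation}
Let $\widehat{\ell}$ be unbiased for each realisation of the steps, with $\EE(\widehat{\ell}^{\,2})<\infty$, and let $S$ be the set of steps that it visits. Then
$$
\big(\EE(\ell\,\Gamma)\big)^2\le\big(\EE(\V(\widehat{\ell}))+\EE(\ell^2)\big)\,\EE|S|.
$$
Condition \eqref{eq:information} holds for $\Gamma=\sum_sb_s$ if $b_1,\dots,b_T$ are independent uniform signs and step $s$ determines, and is determined by, $b_s$.
\end{lemma}

\begin{proof}
Let $G_A=\EE(\Gamma\mid\text{steps in }A)$. The event $\{S=A\}$, and the value of $\widehat{\ell}$ on it, are determined by the steps in $A$ and the randomness of the estimator. Conditioning on these and summing over $A$ gives
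$$
\EE(\widehat{\ell}\,\Gamma)=\EE(\widehat{\ell}\,G_S),\qquad
\EE(\Gamma^2)=\EE(G_S^2)+\sum_A\EE\big(\ind(S=A)\operatorname{Var}(\Gamma\mid\text{steps in }A)\big).
$$
By \eqref{eq:information}, $\EE(G_S^2)\le\EE|S|$. Unbiasedness gives $\EE(\widehat{\ell}\,\Gamma)=\EE(\ell\,\Gamma)$ and $\EE(\widehat{\ell}^{\,2})=\EE(\V(\widehat{\ell}))+\EE(\ell^2)$. The Cauchy--Schwarz inequality now gives the bound. For independent signs, the conditional variance in \eqref{eq:information} equals $T-|A|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{k=1}^t(r_{t,k-1}^2-r_{t,k}^2)M_{k-1}=\sum_{k=0}^{T-1}(M_k-M_{k-1})r_{t,k}^2.
\end{equation}

\emph{Part (i), upper bounds.} By Lemma \ref{lem:RDE} and \eqref{eq:abel}, the RDE with $\lambda_{t,k}=1/M_{k-1}$ satisfies \eqref{eq:stable} with equality. It visits step $s$ with probability $1-e^{-n_s}$. Since $1-e^{-n_s}\le n_s$ and $n_s\le n_1$, the factor $1+n_1$ follows. For the factor $4/3$, every $n\ge0$ satisfies
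$$
e^n(3-n)=\sum_{k\ge0}\frac{(3-k)n^k}{k!}\le3+2n+\frac{n^2}{2}-\frac{n^4}{24}\le3+3n,
$$
because $n/2-n^3/24\le2/3$. This rearranges to $3(1+n)(1-e^{-n})\le4n$.

\emph{Part (i), lower bound.} Let $b_1,\dots,b_T$ be independent uniform signs, and put
$$
c_{t,s}=\frac{1}{(1+n_s)M_{t-s}}\quad(s\le t),\qquad w_s=\sum_{t\ge s}c_{t,s}=\frac{n_s}{1+n_s}.
$$
Take the state space $\mathbb{R}^T$, and let $x_0$, the anchors and the control variates be zero. Let $g_t$ write $b_t$ into coordinate $t$, and let $f_t(x)=c_{t,t}b_t+\sum_{s<t}c_{t,s}x^{(s)}$. Then
$$
\ell=\sum_sw_sb_s,\qquad r_{t,k}=\sum_{s\le t-k}c_{t,s}b_s.
$$
Averaging \eqref{eq:stable} over the signs, any $\bM$-stable estimator satisfies
$$
\EE(\V(\widehat{\ell}))\le\sum_{s\le t}c_{t,s}^2M_{t-s}=\sum_s\frac{n_s}{(1+n_s)^2}=\sum_s(w_s-w_s^2).
$$
Hence $\EE(\V(\widehat{\ell}))+\EE(\ell^2)\le\sum_sw_s$. With $\Gamma=\sum_sb_s$ we also have $\EE(\ell\,\Gamma)=\sum_sw_s$, so Lemma \ref{lem:information} gives $\EE|S|\ge\sum_sw_s$. The worst-case expected cost is at least this average.

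\emph{Part (ii).} Log-concavity makes $M_j/M_{j+1}$ non-decreasing in $j$, and hence so is each ratio $M_j/M_{j+i}$. The probabilities in \eqref{eq:Q} are therefore non-increasing in $k$, so they define a valid design. For $s-1\le t\le T$, put
$$
H(s,t)=1+\sum_{j=t-s+1}^{T-s}\frac1{M_j}.
$$
For $t\ge s$, the window ending at $t$ contains $s$ with probability $Q_{t,t-s+1}=1/(1+M_{t-s}H(s,t))$. Consequently,
$$
1-Q_{t,t-s+1}=\frac{H(s,t)}{H(s,t)+1/M_{t-s}}=\frac{H(s,t)}{H(s,t-1)}.
$$
These factors telescope, and $H(s,T)=1$, so
\begin{equation}\label{eq:uncovered}
\Pr(\text{no window ending after }t\text{ contains }s)=\frac{1}{H(s,t)}.
\end{equation}
With $s=t-k+1$, the event in \eqref{eq:uncovered} is $\{A_t<k\}$. Thus $(1/Q_{t,k}-1)\Pr(A_t<k)=M_{k-1}$. By Lemma \ref{lem:SWE} and \eqref{eq:abel}, the SWE satisfies \eqref{eq:stable} with equality. Taking $t=s-1$ in \eqref{eq:uncovered} shows that step $s$ is visited with probability $n_s/(1+n_s)$, which matches the lower bound.

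\emph{Part (iii).} Here $(n_1,n_2,n_3)=(2.01,2,1)$, so the right side of \eqref{eq:exact} is less than $1.835$. Let $\xi_1,\xi_2,\xi_3$ be independent standard normal variables, let $\Gamma=\xi_1+\xi_2+\xi_3$ and $z=1/60$, and set
$$
\ell_1=\frac{\xi_1}{3},\qquad \ell_2=\frac{\xi_1+\xi_2}{3},\qquad \ell_3=z\xi_1+\frac{\xi_2}{3}+\frac{\xi_3}{2}.
$$
We realise these values by a recursion that splits $\ell_2$ and $\ell_3$ between consecutive steps. Let $\Psi$ be the standard normal distribution function. For $t=2,3$, take $U_t$ uniform on $[0,1)$, independent of everything else, and put $U_t'=\Psi(\ell_t)-U_t \bmod 1$. Let
$$
f_1\equiv\ell_1,\qquad g_{t-1}\equiv U_t,\qquad f_t(x)=\Psi^{-1}(x+U_t'\bmod1),\qquad t=2,3,
$$
with $\Psi^{-1}(0)=0$ by convention and $g_3\equiv0$. The control variates are zero, and the anchors are an extra state at which $f_2=f_3=0$. Then $r_{t,2}=0$ for all $t$, so \eqref{eq:stable} reads $\V(\widehat{\ell})\le\sum_t\ell_t^2$.

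Up to independent noise, the sets $\{2\}$ and $\{3\}$ reveal nothing, $\{1\}$ and $\{1,3\}$ reveal $\xi_1$, $\{1,2\}$ reveals $(\xi_1,\xi_2)$, and $\{2,3\}$ reveals $\ell_3$. The resulting reductions in the variance of $\Gamma$ are $0$, $1$, $2$ and
$$
\frac{(z+5/6)^2}{z^2+13/36}=\frac{2601}{1301}<2,
$$
respectively. The full set gives a reduction of $3$, so \eqref{eq:information} holds. Moreover,
$$
\EE(\ell\,\Gamma)=\frac{11}{6}+z,\qquad \EE\Big(\sum_t\ell_t^2\Big)+\EE(\ell^2)=\frac{11}{6}+\frac{4z}{3}+2z^2.
$$
Lemma \ref{lem:information} and the inequality $u^2/v\ge2u-v$ give $\EE|S|\ge11/6+2z/3-2z^2>1.843$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:prefix}]
For constant $\bM$, \eqref{eq:Q} gives $Q_{t,k}=1/(1+M+T-t)$ for every $k$, so $K_t\in\{0,t\}$. Let $N$ be the largest $t$ with $K_t=t$, or zero if there is none. Then $A_t=t$ for $t<N$ and $A_t=0$ otherwise, so \eqref{eq:SWE} becomes \eqref{eq:prefix}. The claims follow from Theorem \ref{thm:main}(ii) and its proof, with $n_s=(T-s+1)/M$.
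\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:geometric}]
The sequence $\bM$ is log-concave, and $n_s\le1/\{M_0(1-\beta)\}=B/(T-B)$. By \eqref{eq:exact}, the expected cost is at most $B$. By \eqref{eq:stable}, the variance is at most
$$
T\delta^2M_0\Big(1+(1-\beta)\sum_{k\ge1}\beta^k\Big)=T\delta^2M_0(1+\beta),
$$
which is \eqref{eq:geometric}.

For sharpness, let $\ell_t=x_t=\beta x_{t-1}+\delta\sqrt{1-\beta^2}\,b_t$, with independent uniform signs, and with $x_0$, the anchors and the control variates equal to zero. Then $\EE(r_{t,k}^2)\le\delta^2\beta^{2k}$. With $\tau_\beta=(1+\beta)/(1-\beta)$, we have $\ell=\delta\sqrt{\tau_\beta}\sum_s(1-\beta^{T-s+1})b_s$. Lemma \ref{lem:information} gives
$$
\EE(\V(\widehat{\ell}))\ge\delta^2\tau_\beta\Big(\frac{T^2-2T\beta/(1-\beta)}{B}-T\Big),
$$
which is the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Let $I=\lfloor\log_2T\rfloor$ and $\varrho_i=\rho_{2^i-1}$ for $0\le i\le I$, and put $\varrho_{I+1}=0$.

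\emph{Upper bound.} Use the RDE with $\lambda_{t,k}=1/M_{k-1}$, where
$$
\frac1{M_j}=\frac{B}{T\sqrt{\tau}}\,2^{-i/2}\varrho_i\qquad\text{for }2^i-1\le j\le2^{i+1}-2.
$$
The expected total length of the windows is at most $T\sum_j1/M_j\le B$. The sequence $\bM$ increases only at the indices $2^i-1$, so \eqref{eq:stable} gives
$$
\V(\RDE)\le T\delta^2\sum_{i=0}^IM_{2^i-1}\varrho_i^2=\frac{\tau\delta^2T^2}{B}.
$$
The sum $Z(t,K)$ telescopes wherever the intensities are constant. It therefore needs only the restart at lag $K$ and those at lags $2^i-1<K$. These lags sum to at most $3K$.

\emph{Lower bound.} Put $c_i=\varrho_i-\varrho_{i+1}\ge0$ and $h_i=\lceil2^{i-1}\rceil$. Use the same states, maps $g_t$, anchors and control variates as for the lower bound in Theorem \ref{thm:main}(i), so that $g_t(x)$ has entries in $\{-1,0,1\}$ along every restart. Let $f_t(x)$ be $\delta\sum_ic_im_{t,i}(x)$. Here $m_{t,i}(x)$ is the sign of the sum of coordinates $t-h_i+1,\dots,t$ of $g_t(x)$ if $h_i\le t$ and all these coordinates are non-zero. Otherwise it is zero. With $\operatorname{sgn}(0)=0$,
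$$
\ell_{t,k}=\delta\sum_{i:\,h_i\le\min(k,t)}c_i\operatorname{sgn}(b_{t-h_i+1}+\dots+b_t).
$$
Since $h_i>k$ implies $2^i-1\ge k$, we have $|r_{t,k}|\le\delta\sum_{i:\,2^i-1\ge k}c_i\le\delta\rho_k$. Every realisation therefore belongs to $\mathcal{C}$.

Let $U=\sum_i2^{i/2}c_i$. Summation by parts gives $U\ge(1-2^{-1/2})\sqrt{\tau}$, so $U^2\ge\tau/12$. A sum $X$ of $h$ independent signs satisfies $\EE|X|\ge(\EE X^2)^{3/2}/(\EE X^4)^{1/2}\ge\sqrt{h/3}$, by H\"older's inequality. Since $T-h_i+1\ge T/2$ and $h_i\ge2^{i-1}$, taking $\Gamma=\sum_sb_s$ gives
$$
\EE(\ell\,\Gamma)\ge\delta\sum_ic_i(T-h_i+1)\sqrt{h_i/3}\ge\frac{\delta TU}{2\sqrt6}.
$$
For fixed $i$, the sign terms are centred and bounded by one, and they are independent at time indices that differ by at least $h_i$. Their sum over $t$ has second moment at most $T(2h_i-1)\le2^iT$. Minkowski's inequality gives $\EE(\ell^2)\le\delta^2TU^2$. By Lemma \ref{lem:information}, for $B\le T/48$,
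$$
\EE(\V(\widehat{\ell}))\ge\delta^2U^2\Big(\frac{T^2}{24B}-T\Big)\ge\frac{\delta^2U^2T^2}{48B}\ge\frac{\tau\delta^2T^2}{576B}.\qedhere
$$
\end{proof}

\section{Residual bounds and proofs for the GARCH family}\label{supp:garch}

In this section, $C$ denotes a constant that may change from line to line and depends only on the quantities listed in Theorem \ref{thm:garch}. We write $u\asymp v$ if $C^{-1}\le u/v\le C$. For a differentiable function $v$ and a fixed $\bphi\in\mathcal{B}$, let
$$
[v]=|v(\bphi)|+\Delta\|\nabla v(\bphi)\|.
$$
This quantity is subadditive and satisfies $[v_1v_2]\le[v_1][v_2]$. It lets us bound residuals and their gradients together.

\begin{lemma}\label{lem:residual}
If $\Delta\max_t\Lambda_t\le1$, then for all $\bphi\in\mathcal{B}$ and $0\le k\le t\le T$,
$$
[r_{t,k}]\le C(1+\zeta_t)\big(\Delta^3\Lambda_t^3\vartheta^{2k/\Lambda_t}+\Delta^2J_t\vartheta^{2k}\big).
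$$
Moreover, $\sigma_t^2(\bphi)\asymp\sigma_t^2(\bphi^\star)$.
\end{lemma}

\begin{proof}
Note that $\Delta\le1$ and $J_t\le C$. For $s\ge1$, put
$$
a_s=\omega+\sum_{i=1}^p\big(\alpha_i+\gamma_i\ind(y_{s-i}<\mu)\big)(y_{s-i}-\mu)^2+\sum_{j=s}^q\beta_j\sigma_{s-j}^2,
$$
where the last sum involves only presample variances. Let $\widetilde{a}_s$ be the version with frozen indicators. With $\psi_0=1$ and $\psi_h=\sum_{j\le\min(q,h)}\beta_j\psi_{h-j}$,
$$
\sigma_t^2=\sum_{h=0}^{t-1}\psi_ha_{t-h},\qquad \widetilde{\sigma}_t^2=\sum_{h=0}^{t-1}\psi_h\widetilde{a}_{t-h}.
$$
Both variances are at least $\omega\ge1/C$. Induction gives $\psi_h\le\kappa^{2h}$, and the definition of $\Lambda_t$ gives
\begin{equation}\label{eq:envelope}
\sum_{h=0}^{t-1}\kappa^h(a_{t-h}+\widetilde{a}_{t-h})\le Ce^{\Lambda_t}.
\end{equation}

\emph{Step 1: Derivatives of the frozen variance.} Let $j\in\{1,2,3\}$. The coefficient $\psi_h$ is a sum of monomials of degree at most $h$ in $\beta_1,\dots,\beta_q$. In the logarithmic parameterisation, this gives $\|\nabla^j\psi_h\|\le Ch^j\psi_h$. Also $\|\nabla^j\widetilde{a}_s\|\le C\widetilde{a}_s$, because $2|y-\mu|\le1+(y-\mu)^2$ and $\omega\ge1/C$. Hence
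$$
\|\nabla^j\widetilde{\sigma}_t^2\|\le C\sum_{h=0}^{t-1}(1+h)^j\psi_h\widetilde{a}_{t-h}.
$$
Split the sum at $h_0=2\Lambda_t/\log(1/\kappa)$. The terms with $h\le h_0$ contribute at most $C\Lambda_t^j\widetilde{\sigma}_t^2$. For $h>h_0$, we have $(1+h)^3\psi_h\le C\kappa^{3h/2}\le Ce^{-\Lambda_t}\kappa^h$. By \eqref{eq:envelope}, these terms contribute at most $C$. Therefore, on $\mathcal{B}$,
\begin{equation}\label{eq:derivatives}
\|\nabla^j\widetilde{\sigma}_t^2\|\le C\Lambda_t^j\widetilde{\sigma}_t^2,\qquad \|\nabla^j\log\widetilde{\sigma}_t^2\|\le C\Lambda_t^j.
\end{equation}
Since $\Delta\Lambda_t\le1$, it follows that $\widetilde{\sigma}_t^2\asymp\sigma_t^2(\bphi^\star)$ and $[\widetilde{\sigma}_t^2]\le C\widetilde{\sigma}_t^2$.

\emph{Step 2: Accuracy of the anchors.} Taylor's theorem and \eqref{eq:derivatives} give $[\log\widehat{\sigma}_t^2-\log\widetilde{\sigma}_t^2]\le C\Delta^3\Lambda_t^3\le C$. Thus $\widehat{\sigma}_t^2\asymp\widetilde{\sigma}_t^2$ and $[\widehat{\sigma}_t^2-\widetilde{\sigma}_t^2]\le C\Delta^3\Lambda_t^3\widetilde{\sigma}_t^2$.

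The function $\mu\mapsto(y-\mu)^2\ind(y<\mu)$ is continuously differentiable. Its value and derivative differ from those of the frozen version only if $y$ lies between $\mu$ and $\mu^\star$. In that case, $|y-\mu|$ and $|y-\mu^\star|$ are both at most $\Delta$. So, in the threshold model, $[a_s-\widetilde{a}_s]\le C\Delta^2\sum_i\ind(|y_{s-i}-\mu^\star|\le\Delta)$, while in the GARCH model $a_s=\widetilde{a}_s$. Together with $[\psi_h]\le C\kappa^h$, this gives
\begin{equation}\label{eq:kink}
[\sigma_t^2-\widetilde{\sigma}_t^2]\le C\Delta^2J_t\le C.
\end{equation}
We conclude that $\sigma_t^2\asymp\widehat{\sigma}_t^2\asymp\sigma_t^2(\bphi^\star)$, that $[\sigma_t^2]\le C\sigma_t^2$, and that
\begin{equation}\label{eq:anchor}
[\sigma_t^2-\widehat{\sigma}_t^2]\le C(\Delta^3\Lambda_t^3\sigma_t^2+\Delta^2J_t).
\end{equation}

\emph{Step 3: Propagation through a window.} Let $1\le k<t$, and let $\sigma_{t,k}^2$ be the variance obtained by restarting at lag $k$. Unrolling the recursion gives
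$$
\sigma_t^2=c+\sum_s\chi_s\sigma_s^2,\qquad \sigma_{t,k}^2=c+\sum_s\chi_s\widehat{\sigma}_s^2,
$$
with the same $c\ge0$ in both expressions. The sums run over $\max(1,t-k-q+1)\le s\le t-k$, and $\chi_s$ is a sum of some of the monomials in $\psi_{t-s}$. Hence $\sigma_{t,k}^2\asymp\sigma_t^2$, $0\le\chi_s\le\kappa^{2k}$ and $[\chi_s]\le C(1+\Delta k)\chi_s$.

Put $\eta=k/\Lambda_t$, so that $\Delta k\le\eta\le k$. For $s$ in the above range, the definitions give $e^{\Lambda_s}\le C\kappa^{-k}e^{\Lambda_t}$ and $J_s\le C\kappa^{-k}J_t$. In particular, $\Lambda_s\le C\Lambda_t(1+\eta)$. By \eqref{eq:envelope}, $\sigma_s^2\le Ce^{\Lambda_s}$. Using $\min(1,u)\le u^{1/\Lambda_t}$, we obtain
$$
\frac{\sum_s\chi_s\sigma_s^2}{\sigma_t^2}\le\min\big(1,C\kappa^ke^{\Lambda_t}\big)\le C\kappa^{\eta},\qquad \sum_s\chi_sJ_s\le C\kappa^kJ_t.
$$
Combining these bounds with \eqref{eq:anchor} and $\vartheta^2=\kappa^{1/2}$,
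\begin{align}
\frac{[\sigma_t^2-\sigma_{t,k}^2]}{\sigma_t^2(\bphi^\star)}&\le C\Delta^3\Lambda_t^3(1+\eta)^4\kappa^{\eta}+C\Delta^2J_t(1+k)\kappa^k\nonumber\\
&\le C\big(\Delta^3\Lambda_t^3\vartheta^{2k/\Lambda_t}+\Delta^2J_t\vartheta^{2k}\big)\le C.\label{eq:window}
\end{align}

\emph{Step 4: The log-density.} Put $z=(y_t-\mu)/\sigma_t(\bphi^\star)$. At variance $v\,\sigma_t^2(\bphi^\star)$, the log-density equals $-\log\sigma_t(\bphi^\star)+F(z,v,\nu)$. Up to an additive smooth function of $\nu$, $F$ is
$$
-\frac12\log v-\frac{z^2}{2v}\qquad\text{or}\qquad-\frac12\log v-\frac{\nu+1}{2}\log\Big(1+\frac{z^2}{v(\nu-2)}\Big).
$$
For $v\asymp1$ and $\bphi\in\mathcal{B}$, the partial derivatives of $F$ of orders one to three are bounded by $C(1+z^2)\le C(1+\zeta_t)$. Let $v_1,v_2\asymp1$ be functions of $\bphi$ with $[v_1],[v_2]\le C$. Then
$$
F(z,v_1,\nu)-F(z,v_2,\nu)=(v_1-v_2)\int_0^1\partial_vF\big(z,v_2+u(v_1-v_2),\nu\big)\,du,
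$$
and so
\begin{equation}\label{eq:density}
[F(z,v_1,\nu)-F(z,v_2,\nu)]\le C(1+\zeta_t)[v_1-v_2].
\end{equation}
For $1\le k<t$, the lemma follows from \eqref{eq:window} and \eqref{eq:density}. For $k=t$, the residual is zero. For $k=0$, the chain rule and \eqref{eq:derivatives} give $\|\nabla^3\widetilde{\ell}_t\|\le C(1+\zeta_t)\Lambda_t^3$ on $\mathcal{B}$, so $[\widetilde{\ell}_t-q_t]\le C(1+\zeta_t)\Delta^3\Lambda_t^3$. Finally, \eqref{eq:kink} and \eqref{eq:density} give $[\ell_t-\widetilde{\ell}_t]\le C(1+\zeta_t)\Delta^2J_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:garch}]
We have $\sum_{k\ge1}\vartheta^{k/\Lambda_t}\le C\Lambda_t$, so $\sum_{t,k}w_{t,k}\le CW$. By Lemma \ref{lem:residual},
$$
[d_{t,k}]\le[r_{t,k-1}]+[r_{t,k}]\le Cw_{t,k}\big(\Lambda_t^{-1}\vartheta^{k/\Lambda_t}+\vartheta^k\big).
$$
Dividing by $\lambda_{t,k}$ and summing over $k$ gives
\begin{equation}\label{eq:Zbound}
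|Z(t,K)|+\Delta\|\nabla Z(t,K)\|\le CW/B\qquad\text{for all }t\text{ and }K.
\end{equation}
The expected number of draws is $\sum_t\lambda_{t,1}\le B$. In the notation of the proof of Lemma \ref{lem:RDE}, the variance is $\sum\pi_{t,K}Z(t,K)^2\le B(CW/B)^2$, which proves (i). The intensities do not depend on $\bphi$, so the same mean and variance calculations apply to each coordinate of $\nabla Z$. This proves (ii). If $B\ge CW$, then \eqref{eq:Zbound} gives $|Z|\le1$, and (iii) follows from Lemma \ref{lem:RDE}(iii).

For (iv), the Taylor coefficients, $\zeta_t$, $\Lambda_t$ and $J_t$ are all computed by forward recursions, and $\sum_tq_t$ is a single quadratic polynomial. The weights $w_{t,k}$ are sums of two geometric sequences in $k$. An alias table \citep{walker1977} selects $t$ and one of the two sequences, with probability proportional to its value at $k=1$. Then $K$ is the minimum of $t$ and a geometric variable. Thus each pair is drawn in constant time after $\Ord(T)$ preprocessing.

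Let $D_s$ be the result of applying \eqref{eq:garch} at time $s$ to the anchors, minus $\widehat{\sigma}_s^2$. By linearity,
$$
\sigma_{t,k}^2=\widehat{\sigma}_t^2+\sum_{h=0}^{k-1}\psi_hD_{t-h}.
$$
Hence all restarts up to lag $K$, with their gradients, take $\Ord(K)$ operations. By Lemma \ref{lem:RDE}(ii), $\E(\sum_iK_i)=B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:garch}]
In case (i), $\zeta_t$ and $\Lambda_t$ are bounded and $J_t=0$, so $W=\Ord(T\Delta^3)=\Ord(T^{-1/2})$.

In case (ii), let $a'=\min(1,a/2)$. Subadditivity of $u\mapsto u^{a'}$ gives $\sup_t\EE(e^{a'\Lambda_t})<\infty$. Hence $\sup_t\EE(\Lambda_t^5)<\infty$ and $\max_t\Lambda_t=\Ord_P(\log T)$. Fix $L>0$ and put $\Delta'=(L+C_0)T^{-1/2}$. Consider the event
$$
\|\bphi^\star-\bphi_0\|\le LT^{-1/2},\qquad \Delta'\max_t\Lambda_t\le1.
$$
Its probability is arbitrarily close to one when $L$, and then $T$, are large enough. On this event, Lemma \ref{lem:residual} with radius $\Delta'$ gives $\sigma_t^2(\bphi_0)\asymp\sigma_t^2(\bphi^\star)$.

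The true conditional variance is at most $\Xi\sigma_t^2(\bphi_0)$, where $\Xi$ is the maximum of one and the ratios of the true to the assumed presample variances. Thus $1+\zeta_t\le C\Xi(1+\varepsilon_t^2)$ on the event. In the threshold case, we also have
$$
J_t\le J_t'=\sum_{s=1-p}^{t-1}\kappa^{t-s}\ind(|y_s-\mu_0|\le\Delta').
$$
For $s\ge1$, the conditional density of $y_s$ given the past is uniformly bounded, because $\sigma_s^2\ge\omega_0$. Therefore $\EE(J_t')=\Ord(T^{-1/2}+\kappa^t)$, uniformly in $t$. In the GARCH case, set $J_t'=0$. Since $\varepsilon_t$ is independent of $(\Lambda_t,J_t')$ and $\EE(\varepsilon_t^2)=1$,
$$
\EE\Big(\sum_{t=1}^T(1+\varepsilon_t^2)\big(\Delta^3\Lambda_t^5+\Delta^2J_t'\big)\Big)=\Ord\big(T\Delta^3+\Delta^2T^{1/2}\big)=\Ord(T^{-1/2}).
$$
Markov's inequality gives $W=\Ord_P(T^{-1/2})$. The variance orders follow from Theorem \ref{thm:garch}.
\end{proof}

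\end{document}
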